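# Projective equations without a rational point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any infinite field, every nonempty finite subset of a projective space of dimension $n\ge3$ is a set-theoretic complete intersection. We deduce that every nonempty closed subset is the intersection of $n$ hypersurfaces. So in these dimensions the theorem of Storch and Eisenbud–Evans does not need a rational point. The proof links the finite set to another one, and then removes the second set by altering the equations along a thickened rational curve.

## 1. Introduction

The central result of this paper is Theorem (3.1). Let $k$ be an infinite field, and let $n\ge3$. The theorem says that every nonempty finite set $Z$ of closed points of $\mathbf P^n_k$ is the zero set of $n$ forms with coefficients in $k$. Equivalently, every homogeneous radical ideal of dimension one in $k[x_0,\dots,x_n]$ is the radical of a homogeneous complete intersection. From it we derive Theorem (3.2): every nonempty closed subset $X$ of $\mathbf P^n_k$ is the zero set of $n$ forms.

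Kronecker [7] showed that $n+1$ forms always suffice. Kneser [6] lowered the bound to 3 for space curves, and Storch [12] and Eisenbud and Evans [4] lowered it to $n$ in general. In projective space, however, the argument projects from a point of $X$, and so it requires $X$ to have a $k$-rational point; see [8, Ch. V]. To our knowledge, it has remained open whether this hypothesis can be dropped, even when $X$ is one closed point. Lyubeznik's survey [9] discusses this circle of problems. Our theorems settle the question for $n\ge3$ and $k$ infinite. Our method does not cover the plane in characteristic 0.

In positive characteristic, Theorem (3.1) is easy. One projects $Z$ to a line and uses Frobenius, as Cowsik and Nori [3] did for affine curves. In characteristic 0, equations of that shape rarely exist, as Example (3.3) shows. Indeed, one must find a complete intersection curve on which a divisor supported on $Z$ is linearly equivalent to a hypersurface section. This is a torsion condition in a Picard group, and it must be met over a field such as $\mathbf Q(s)$ or $\mathbf C(s)$. Function fields are of particular interest. If a curve in $\mathbf P^{n+1}$ is a set-theoretic complete intersection, then so is its generic hyperplane section; Theorem (3.1) shows that this necessary condition always holds.

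The proof starts with a fixed smooth complete intersection curve through $Z$. On it, a form of large degree cuts out a high multiple of $Z$, together with a residual set $Y$ of bounded degree. We pass a smooth rational curve $\Lambda$ through $Z\cup Y$. We then change the $n$ equations of $Z\cup Y$ until $n-1$ of them define a curve $\Lambda\cup\Gamma$ with $\Lambda\cap\Gamma\subset Z$. The remaining equation can now be chosen separately on $\Lambda$ and on $\Gamma$. Since $\Lambda$ is rational, its zeros on $\Lambda$ can all be put at $Z$, and $Y$ disappears.

The difficulty is that the equations must stay homogeneous. Before a form can be modified by the others, it must be raised to a power, and doing so thickens $Y$. We therefore use two scales. First we thicken $Y$ to a very large order $m$ in the directions normal to $\Lambda$. Every later thickening takes place along $\Lambda$, and its order is independent of $m$.

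Thickening a subvariety in order to improve its conormal bundle is an idea of Ferrand [5], also used by Boratyński [2] and Mohan Kumar [10]. Lifting matrices of determinant 1 through elementary matrices is a standard device in that affine theory. Our cohomological estimates rest on a vanishing theorem of Bertram, Ein, and Lazarsfeld [1].

Section 2 collects four lemmas, most of them about rational curves and their thickenings. Section 3 proves the two theorems. It ends with two examples, one on the shape of the equations and one on the role of the ambient space.

## 2. Rational curves and their thickenings

Set $P:=\mathbf P^n_k$. Given forms $f_1,\dots,f_s$, let $V(f_1,\dots,f_s)$ denote the closed subset of $P$ that they define. A *move* on a sequence of forms replaces one member $f_i$ by a form
$$f_i^M+\sum_{j\ne i}h_jf_j\quad\text{with } M\ge1 .$$
A move does not change the zero set.

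**Lemma (2.1)** (Gluing). *Let $f_1,\dots,f_n,\sigma$ be forms of positive degree, where $\sigma=0$ is allowed. Suppose that $V(f_2,\dots,f_n)=X\cup\Gamma$ with $X$ and $\Gamma$ closed, and that $f_1$ and $\sigma$ vanish on $X\cap\Gamma$. Then there is a form $h$ such that*
$$V(h,f_2,\dots,f_n)=\bigl(X\cap V(\sigma)\bigr)\cup\bigl(\Gamma\cap V(f_1)\bigr).$$

**Proof.** By the Nullstellensatz, there are powers $f_1^u$ and $\sigma^v$ of the same degree in $I_X+I_\Gamma$. Write $f_1^u-\sigma^v=\alpha+\beta$ with forms $\alpha\in I_X$ and $\beta\in I_\Gamma$. Take $h:=f_1^u-\beta=\sigma^v+\alpha$. ∎

**Lemma (2.2).** *Let $Z\subset\mathbf P^1_k$ be a nonzero effective divisor, and $\Delta$ an effective divisor of degree $\ell$ disjoint from $Z$. Let $\mathcal E$ be a direct sum of $s$ invertible sheaves $\mathcal L_i$ whose degrees differ by at most $B$. Then every automorphism of $\mathcal E|_\Delta$ of determinant $1$ extends to an automorphism of $\mathcal E$ over $\mathbf P^1_k-Z$ whose entries have poles of order at most $C(B+\ell)$ along $Z$. Here $C$ depends only on $s$.*

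**Proof.** Over a local ring, row reduction writes any matrix in $\mathrm{SL}_s$ as a product of elementary matrices, whose number is bounded in terms of $s$. By inserting identity factors, we may assume that the positions of the off-diagonal entries follow a fixed pattern. Hence the same bound holds over a finite product of local rings, such as $H^0(\mathcal O_\Delta)$.

Each off-diagonal entry is a section of $\mathcal L_i\otimes\mathcal L_j^{-1}$ on $\Delta$. It lifts to a global section of $\mathcal L_i\otimes\mathcal L_j^{-1}((B+\ell)Z)$, because this sheaf has degree at least $\ell$. Take the product of the lifted elementary matrices. ∎

For the rest of this section, assume that $k$ has characteristic 0 and that $n\ge3$.

**Lemma (2.3).** *Let $W\subset P$ be a finite reduced subscheme, and let $e>\deg W$. Then $W$ lies on a curve $\Lambda\subset P$ of degree $e$ that is isomorphic to $\mathbf P^1_k$. Moreover, given a hypersurface $H$, we can take $\Lambda$ transversal to $H$ at every point of $W$ that is a smooth point of $H$.*

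**Proof.** Since $W$ is étale over an infinite field, it is isomorphic to a subscheme $\Delta$ of $\mathbf A^1_k$. The embedding $\Delta\to P$ is given by $n+1$ functions on $\Delta$. The $(n+1)$-tuples of polynomials of degree at most $e$ that extend these functions form an affine space over $k$. Its space of translations is $H^0(\mathcal O_{\mathbf P^1}(e)(-\Delta))^{n+1}$, and $\mathcal O_{\mathbf P^1}(e)(-\Delta)$ is very ample.

Work over $\bar k$. Given two distinct points, not both in $\Delta$, the tuples whose values there are linearly dependent form a subset of codimension $n$. Given one point, so do the tuples whose value and derivative there are linearly dependent. Since $n\ge3$, a general tuple defines an embedding of degree $e$. Its derivative at a point of $\Delta$ is unconstrained, so transversality holds in general too. Finally, the $k$-points of the affine space are dense. ∎

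**Lemma (2.4)** (Division). *Let $\Lambda\subset P$ be a smooth, geometrically connected curve of degree $e$, with ideal sheaf $\mathcal I$. Let $\Lambda_m$ be the subscheme defined by $\mathcal I^{m+1}$.*

(1) *If $j\ge(m+n)e$, then every section of $\mathcal O_{\Lambda_m}(j)$ is the restriction of a form.*

(2) *Let $g_1,\dots,g_s$ be forms of degree at most $D$, not all vanishing on $\Lambda$. Let $j\ge 2D+(m+n)e$, and let $x$ be a section of $\mathcal O_{\Lambda_m}(j)$ that lies in the ideal $(g_1,\dots,g_s)$ at every point. Then $x=\sum h_ig_i$ on $\Lambda_m$ for suitable forms $h_i$.*

**Proof.** The curve $\Lambda$ is cut out, as a scheme, by forms of degree $e$; see [11]. Bertram, Ein, and Lazarsfeld [1, Prop. 1] proved the following. If a smooth variety of codimension $c$ in $\mathbf P^n$ is cut out, as a scheme, by forms of degrees $d_1\ge d_2\ge\cdots$, then its ideal sheaf satisfies
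$$H^i(\mathcal I^{a}(j))=0\quad\text{for } i\ge1\text{ and } j\ge ad_1+d_2+\dots+d_c-n .$$
Take $a=m+1$. The case $i=1$ gives (1). The case $i=2$ gives $H^1(\mathcal O_{\Lambda_m}(j))=0$ for $j\ge(m+n)e$.

For (2), let $\mathcal K$ be the kernel of $\bigoplus\mathcal O_{\Lambda_m}(-\deg g_i)\to\mathcal O_{\Lambda_m}$. The Koszul relations define a map
$$\bigoplus_{i<i'}\mathcal O_{\Lambda_m}(-\deg g_i-\deg g_{i'})\to\mathcal K,$$
whose cokernel has finite support. Since $H^1$ is right exact on a curve, $H^1(\mathcal K(j))=0$. So $x=\sum h_ig_i$ with sections $h_i$ on $\Lambda_m$, and these sections lift to forms by (1). ∎

## 3. Defining equations

**Theorem (3.1).** *Let $k$ be an infinite field, $n\ge3$, and $Z$ a nonempty finite set of closed points of $\mathbf P^n_k$. Then $Z$ is the zero set of $n$ forms with coefficients in $k$.*

**Proof.** Suppose first that $k$ has characteristic $p>0$. A suitable $p$-power of any form over the perfect closure is defined over $k$, so we may assume $k$ perfect. Choose coordinates so that $x_0$ vanishes nowhere on $Z$ and $x_1/x_0$ generates the coordinate ring of the reduced scheme $Z$. Let $f(x_0,x_1)$ be the homogenized minimal polynomial of $x_1/x_0$, and let $q\ge\deg f$ be a power of $p$. For $i\ge2$, there is a form $g_i(x_0,x_1)$ of degree $q$ that agrees with $x_i^q$ on $Z$. Then $Z=V(f,\,x_2^q-g_2,\dots,x_n^q-g_n)$.

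From now on, assume $k$ has characteristic 0. Give $Z$ its reduced structure, and set $d:=\deg Z$ and $a:=d+4$. The sheaf $\mathcal I_Z(a)$ is globally generated. So by Bertini's theorem, there are forms $F_2,\dots,F_n$ of degree $a$ that cut out a smooth curve $F\supset Z$. Being a complete intersection, $F$ is geometrically connected and projectively normal.

Fix integers $r,e,\delta_1$ as follows:

- $r$ is a multiple of $d$ exceeding twice the genus of $F$;
- $e\equiv1\pmod d$ and $e>d+r$;
- $\delta_1\equiv1\pmod d$ and $\delta_1\ge ne$.

Set $\delta:=r\delta_1$ and $b:=\delta e/d$. Below, $m$ is a large multiple of $\delta$. The curves and forms that we construct depend on $m$, but a *constant* is a number that does not.

*Step 1: the residual set and the rational curve.* Set $N:=(d+2)m$ and $\mu:=(Na^{n-1}-r)/d$. Then $\mu$ is an integer, and $\mu>m$ as $m$ is large. The sheaf $\mathcal O_F(N)(-\mu Z)$ has degree $r$, so is very ample. Hence some form $g_0$ of degree $N$ cuts on $F$ a divisor $\mu Z+Y$, where $Y$ is reduced, has degree $r$, and misses $Z$.

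By (2.3), there is a curve $\Lambda\cong\mathbf P^1_k$ of degree $e$ through $Z\cup Y$ that is transversal to $V(F_2)$ along $Z$. Define $\mathcal I$ and $\Lambda_m$ as in (2.4), and set $U:=\Lambda-Z$. By (2.4)(1), some form $\sigma$ of degree $\delta$ cuts the divisor $bZ$ on $\Lambda$.

Let $y_1,\dots,y_r$ be the geometric points of $Y$. Again by (2.4)(1), there is a form $T_j$ of degree $\delta_1$, defined over $k(y_j)$, that cuts on $\Lambda$ the divisor
$$y_j+\frac{\delta_1e-1}{d}\,Z .$$
We may assume that $T_j|_F$ has a simple zero at $y_j$. Indeed, this is automatic if $F$ and $\Lambda$ are tangent there, and otherwise we can add to $T_j$ a form vanishing on $\Lambda$. Choose the $T_j$ compatibly with Galois conjugation. Then $T:=\prod T_j$ is a form over $k$ of degree $\delta$.

Off $V(\sigma)$, regard any form of degree $p\delta$ as a function by dividing it by $\sigma^p$. Set $t:=T/\sigma$. Then $t$ vanishes nowhere on $U-Y$. At a point of $Y$, the maximal ideal of $\mathcal O_P$ is
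$$\mathfrak m=(t)+\mathcal I=(t,F_2,\dots,F_n).\tag{3.1.1}$$
Let $R$ be the semilocal ring of $\Lambda_m$ at $Y$.

*Step 2: powers of a conormal frame.* The sheaf $\mathcal I^m/\mathcal I^{m+1}=\mathrm{Sym}^m(\mathcal I/\mathcal I^2)$ is an ideal of square zero in $\mathcal O_{\Lambda_m}$. We claim that it has sections $\varepsilon_2,\dots,\varepsilon_n$ over $U$ with these properties:

(a) near each point of $U$, there is a basis $\lambda_2,\dots,\lambda_n$ of $\mathcal I/\mathcal I^2$ such that $\varepsilon_i$ is a unit times $\lambda_i^m$;

(b) the $\varepsilon_i$ have poles of order at most $(c-1)m$ along $Z$, where $c$ is a constant positive integer;

(c) in $R$, we have $F_i^m\equiv u_i\varepsilon_i \pmod t$ for suitable units $u_i$.

To see this, write $\mathcal I/\mathcal I^2=\mathcal L_2\oplus\dots\oplus\mathcal L_n$. The $\mathcal L_i$ have negative degrees, whose sum is $2-(n+1)e$. By (3.1.1), at a point of $Y$ we have $\mathcal I/\mathfrak m\mathcal I=\mathfrak m/(\mathfrak m^2+(t))$, and the $F_i$ span independent lines in this space. Some automorphism of $(\mathcal I/\mathcal I^2)|_Y$ of determinant 1 carries $\mathcal L_i|_Y$ onto the line of $F_i$ for every $i$. By (2.2), it extends to an automorphism $\alpha$ over $U$ whose poles are bounded by a constant.

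Let $\theta_i$ be a rational section of $\mathcal L_i^{\otimes d}$ with divisor $(\deg\mathcal L_i)Z$. Set $\varepsilon_i:=(\mathrm{Sym}^m\alpha)(\theta_i^{m/d})$. Then (a) and (b) are clear, and (c) holds because $\mathfrak m\mathcal I^m\subset(t)+\mathcal I^{m+1}$. Set $\rho_i:=u_i\varepsilon_i\in R$.

Now set $M_0:=1$, and choose constant integers $M_1,\dots,M_n$ such that
$$M_i\ge\delta(c+6abM_{i-1})+2e\quad\text{and}\quad\gcd(M_2-1,\,M_3-1)=1.\tag{3.1.2}$$
Set $\nu_i:=M_1\cdots M_{i-1}$ for $2\le i\le n+1$, and set $\nu:=\nu_{n+1}$. These numbers are constants, so we may take $m$ large with respect to them too.

*Step 3: the first equation.* Let $W$ be the finite scheme defined by $\mathfrak m^{m+1}$ at the points of $Z$, and by $(t)+\mathfrak m^{m+1}$ at the points of $Y$. Then $W$ imposes independent conditions on the forms of any degree at least $d(m+1)+\delta+m$.

Indeed, work over $\bar k$, and list the points of $Z$ before those of $Y$. For each point, some form of degree at most $d(m+1)+\delta$ is nonzero there and vanishes on all the earlier components of $W$. To get one, take the $(m+1)$st power of a suitable linear form for each earlier point of $Z$, take $T_j$ for each earlier $y_j$, and multiply. Moreover, the forms of any degree at least $m$ map onto each single component. The assertion follows, and it applies in degree $N-a$ as $m$ is large.

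On $W$, the form $g_0$ lies in the ideal $(F_2,\dots,F_n)$. This holds at $Z$ because $\mu>m$, and at $Y$ by (3.1.1). So, subtracting a combination of the $F_i$ from $g_0$, we get a form $f_1$ of degree $N$ that vanishes on $W$ and still cuts $\mu Z+Y$ on $F$. Thus
$$f_1\in\mathfrak m^{m+1}\text{ at each point of }Z,\qquad f_1=ut\text{ in }R.\tag{3.1.3}$$
Here $u$ is a unit, because $f_1|_F$ has simple zeros along $Y$.

*Step 4: the target values.* Given units $v_2,\dots,v_n$ of $R$, set
$$w_2:=u^{M_1}/v_2,\qquad w_{i+1}:=v_i^{M_i}/v_{i+1}\quad(2\le i<n),$$
$$\rho_1':=w_2\rho_2,\qquad \rho_i':=-w_{i+1}\rho_{i+1}\quad(2\le i<n),\qquad\rho_n':=v_n^{M_n}w_2\rho_2 .$$
The matrix expressing $\rho'_2,\dots,\rho'_n$ in terms of $\varepsilon_2,\dots,\varepsilon_n$ has determinant
$$\pm\,u^{M_1}\prod_{i=2}^nu_i\,v_i^{M_i-1}.$$
Since $M_2-1$ and $M_3-1$ are coprime, we can choose the $v_i$ so that this determinant is 1. Fix such a choice.

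Let $Q$ be the free $\mathcal O_\Lambda(U)$-module with basis $\varepsilon_2,\dots,\varepsilon_n$. Apply (2.2) to $\mathcal O_\Lambda^{\,n-1}$ and the divisor $2\nu Y$. We get a basis $q_2,\dots,q_n$ of $Q$ such that
$$q_i\equiv\rho_i'\pmod{t^{2\nu}}\quad\text{in }R.\tag{3.1.4}$$
By interpolating the function $w_2u_2$ on $2\nu Y$, we also get an element $q_1\in Q$ satisfying (3.1.4). The coefficients of $q_1,\dots,q_n$ in the basis $(\varepsilon_i)$ have poles bounded by a constant. So by (b), as $m$ is large, the $q_i$ have poles of order at most $cm$. Hence each $\sigma^{cm}q_i$ is a global section of $(\mathcal I^m/\mathcal I^{m+1})(cm\delta)$.

*Step 5: the other equations.* The component of $\operatorname{Spec}R/(t^{2\nu})$ at $y_j$ is annihilated by $T_j^{2\nu}$ and by $\mathfrak m^{m+2\nu}$. So, arguing as in Step 3, we see that this scheme imposes independent conditions in every degree at least $m+2\nu+2\nu\delta$. In particular, it does so in degree $2m=am-N$.

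By (c) and (3.1.3), the element $\rho_i+v_it^{\nu_i}-F_i^m$ of $R$ is divisible by $f_1$. Hence, for $2\le i\le n$, there is a form $h_i$ of degree $2m$ such that
$$f_i:=F_i^m+h_if_1\equiv\rho_i+v_it^{\nu_i}\pmod{t^{2\nu}}\quad\text{in }R.\tag{3.1.5}$$
Clearly $V(f_1,\dots,f_n)=Z\cup Y$.

We may assume that $f_2,\dots,f_n$ have no common zero on $U-Y$. Indeed, by (3.1.5), the form $f_2$ has only finitely many zeros $x$ there. If $f_1(x)=0$, then $x\notin F$, and so some $f_i(x)=F_i(x)^m$ is nonzero. To treat the zeros with $f_1(x)\ne0$, add to $h_3$ a general scalar multiple of $T^{2\nu}\sigma^{2m/\delta-2\nu}$. Doing so preserves (3.1.5).

*Step 6: the moves.* Set $p_i:=M_i(\deg f_i)/\delta$. Then $p_i\ge mM_i/\delta\ge cm\ge\nu$. So we have global sections of $\mathcal O_{\Lambda_m}(p_i\delta)$ defined by
$$\varphi_1:=\sigma^{p_1}(t^\nu-q_1),\qquad\varphi_i:=\sigma^{p_i}q_i\quad(2\le i\le n).$$
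We claim that, for $i=1,\dots,n$ in turn, a move with exponent $M_i$ replaces $f_i$ by a form $f_i'$ whose restriction to $\Lambda_m$ is $\varphi_i$.

Suppose $f_1',\dots,f_{i-1}'$ have been found. Let $\mathfrak a_i\subset\mathcal O_{\Lambda_m}$ be the ideal generated by
$$f_1',\dots,f'_{i-1},\ f_{i+1},\dots,f_n .$$
These forms have degree at most $aM_{i-1}m$, and they do not all vanish on $\Lambda$. By (3.1.2), we have $M_i\deg f_i\ge2aM_{i-1}m+(m+n)e$. So by (2.4)(2), it suffices to check that
$$f_i^{M_i}\equiv\varphi_i\pmod{\mathfrak a_i}\tag{3.1.6}$$
at every point of $\Lambda$.

*On $U-Y$.* Here $\mathfrak a_i$ is the unit ideal. For $i=1$, this holds by Step 5. For $i\ge2$, it holds because $\varphi_1$ is a unit.

*At a point of $Z$.* By (3.1.3), each $f_i$ lies in $\mathfrak m^m$. Also, $\varphi_i$ is divisible by $\sigma^{p_i-cm}$. So by (3.1.2), both sides of (3.1.6) lie in $\mathfrak m^{6abM_{i-1}m}$. It remains to see that $\mathfrak a_i$ contains this power of $\mathfrak m$.

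Take $i=1$. By transversality, $\mathfrak m=(F_2)+\mathcal I$. Also $f_2\equiv F_2^m\pmod{\mathfrak m^{m+1}}$. Hence, in the local ring of $\Lambda_m$,
$$\mathfrak m^{2m}\subset F_2^m\,\mathfrak m^m\subset(f_2)+\mathfrak m^{2m+1}.$$
So $\mathfrak m^{2m}\subset\mathfrak a_1$ by Nakayama's lemma.

Take $i\ge2$. Then $\mathfrak a_i$ contains $\varphi_1$, which differs from $\sigma^{p_1-\nu}T^\nu$ by an element of square zero. So $\mathfrak a_i$ contains $(\sigma T)^{2p_1}$. Now, $\sigma T$ vanishes on $\Lambda$ to order at most $2b$, so $\mathfrak m^{2b}\subset(\sigma T)+\mathcal I$. Therefore $\mathfrak a_i$ contains $\mathfrak m^{2b(2p_1+m)}$. Finally, $2b(2p_1+m)\le6abM_1m\le 6abM_{i-1}m$.

*Along $Y$.* We compute in $R$, using (3.1.3)–(3.1.5). Since $\rho_j^2=0$, any ideal containing $f_j$ with $j\ge2$ contains $t^{2\nu_j}$, and so contains $t^\nu$.

Take $i=1$. Then $f_2\in\mathfrak a_1$, so $t^\nu\in\mathfrak a_1$. Hence, modulo $\mathfrak a_1$,
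$$f_1^{M_1}=u^{M_1}t^{\nu_2}\equiv-w_2\rho_2\equiv t^\nu-q_1 .$$

Take $i\ge2$. Then $\mathfrak a_i$ contains $t^\nu-q_1$, and so $t^{2\nu}$. It also contains $\rho_i$. Indeed, if $i=2$, then it contains $f_3$, hence $t^\nu$, hence $q_1$, and $q_1\equiv w_2\rho_2$. If $i\ge3$, then it contains $q_{i-1}$, and $q_{i-1}\equiv-w_i\rho_i$. Therefore
$$f_i^{M_i}\equiv v_i^{M_i}t^{\nu_{i+1}}\pmod{\mathfrak a_i}.$$
If $i<n$, then $f_{i+1}\in\mathfrak a_i$, so the right side is congruent to $-w_{i+1}\rho_{i+1}$, and so to $q_i$. If $i=n$, then the right side is congruent to $v_n^{M_n}q_1$, and so to $q_n$.

Thus (3.1.6) holds everywhere, and the claim follows.

*Step 7: removing $Y$.* We still have $V(f_1',\dots,f_n')=Z\cup Y$. The forms $f_2',\dots,f_n'$ lie in $\mathcal I^m$, and over $U$ their classes modulo $\mathcal I^{m+1}$ form a basis of $Q$. Set $s:=(n-1)m$. Every monomial of degree $s$ in $\lambda_2,\dots,\lambda_n$ is divisible by some $\lambda_i^m$. So by (a), at each point of $U$,
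$$\mathcal I^s\subset(f_2',\dots,f_n')+\mathcal I^{s+1}.$$
By Nakayama's lemma, $\mathcal I^s\subset(f_2',\dots,f_n')$ there. Hence $V(f_2',\dots,f_n')=\Lambda\cup\Gamma$, where $\Gamma$ is closed and $\Lambda\cap\Gamma\subset Z$.

In particular, $\Gamma$ misses $Y$, so $\Gamma\cap V(f_1')\subset Z$. Also, $\Lambda\cap V(\sigma)=Z$. Therefore (2.1) provides a form $h$ such that $V(h,f_2',\dots,f_n')=Z$. ∎

**Theorem (3.2).** *Let $k$ be an infinite field, and $n\ge3$. Then every nonempty closed subset $X$ of $\mathbf P^n_k$ is the zero set of $n$ forms with coefficients in $k$.*

**Proof.** We may assume $X\ne P$. If $\dim X=n-1$, write $X=V(H)\cup X_1$, where $H$ is a form and $X_1$ is nonempty of dimension at most $n-2$. Multiplying $n$ equations of $X_1$ by $H$ gives $n$ equations of $X$. So we may assume that $j:=\dim X\le n-2$. We use induction on $j$. The case $j=0$ is (3.1), so let $j\ge1$.

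Let $I$ be the radical ideal of $X$. At the generic point of a $j$-dimensional component, $I$ becomes the maximal ideal of a regular local ring of dimension $n-j\le n-1$. So $n-1$ general forms $\ell_2,\dots,\ell_n\in I$ of one large degree generate $I$ at all these generic points. Choose a linear form $x$ and a multiple $\sigma$ of $x$ with two properties: $\sigma$ vanishes at every point of $X$ where the $\ell_i$ fail to generate $I$, and $\sigma$ vanishes on no $j$-dimensional component.

The set $X':=X\cap V(\sigma)$ is nonempty and has dimension less than $j$. By induction, $X'=V(f_1,\dots,f_n)$. After taking powers, we may assume the $f_i$ have the same degree. They then define a morphism $X-X'\to\mathbf P^{n-1}_k$. Since $j<n-1$ and $k$ is infinite, the image misses a rational point. After a linear change of the $f_i$, this point is $(1:0:\dots:0)$. Thus
$$X\cap V(f_2,\dots,f_n)=X'.$$

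So $f_1$ and $\sigma$ both lie in the radical of $(f_2,\dots,f_n)+I$. Hence, after a move, $f_1$ is congruent modulo $I$ to a power of $\sigma$. Now $X\cap V(f_1)=X'$. So for $i\ge2$ and $M$ large, there is a form $h_i$ with $f_i^M-h_if_1\in I^2$. Replace $f_i$ by
$$f_i':=f_i^M-h_if_1+x^{s}\ell_if_1,$$
where $s$ is chosen to make the sum homogeneous. This replacement is a move.

The forms $f_2',\dots,f_n'$ lie in $I$. Along $X-X'$ they generate $I/I^2$, and hence $I$. Therefore $V(f_2',\dots,f_n')=X\cup\Gamma$ with $\Gamma$ closed and $X\cap\Gamma\subset X'$. Moreover, $\Gamma\cap V(f_1)\subset X'$. Apply (2.1) with the zero form in the role of $\sigma$. It yields a form $h$ with $V(h,f_2',\dots,f_n')=X$. ∎

**Example (3.3).** In characteristic $p$, all but one of our equations for $Z$ defined cones with a common vertex. In characteristic 0, equations of that kind usually do not exist.

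Suppose $Z=V(f_1,\dots,f_n)$, where $f_1,\dots,f_{n-1}$ do not involve $x_n$. Assume that the vertex $(0:\dots:0:1)$ is not in $Z$, and that projection from it is injective on the geometric points of $Z$. After scaling, we can write
$$f_n=x_n^N+\ell\,x_n^{N-1}+\cdots,$$
where $\ell$ is linear in $x_0,\dots,x_{n-1}$. On the line joining the vertex to a geometric point of $Z$, the form $f_n$ has only one root. So that point satisfies $Nx_n+\ell=0$. Thus $Z$ lies in a hyperplane.

**Example (3.4).** Theorem (3.1) does not extend to every smooth ambient variety, even over $\mathbf C$. Let $E$ be an elliptic curve, and embed $E\times\mathbf P^{n-1}$ in a projective space, with hyperplane class $H$. Suppose a point $z$ is cut out on this variety by $n$ hypersurfaces. Then a positive multiple of $z$ is rationally equivalent to a multiple of $H^n$. Pushing this relation forward to $E$ confines the image of $z$ to a countable set. So a very general point is not cut out by $n$ hypersurfaces.
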